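# Mirror-Field Entanglement at Every Temperature in the Continuum Mirror-Oscillator-Field Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement between a mirror's center of mass and the full continuum of light that it scatters, in the Mirror-Oscillator-Field (MOF) model with a narrow internal resonance. Without linearizing the dynamics or assuming Gaussian states, we prove that mirror and field share distillable entanglement at every time after the drive is switched on. This holds for any mechanical temperature, detuning and absorption, and any nonzero drive and collection efficiency. The argument also covers an optomechanical cavity with nonlinear radiation pressure. In the linearized regime we obtain the logarithmic negativity exactly from a $4\times4$ Riccati equation. At high temperature it equals the mirror's reflectance times an explicit multiple of $1/T$, except at a node of the drive, where it falls as $1/T^2$. We also give a closed formula for the stationary entanglement of a high-quality mirror with an arbitrary lossless linear optical system.

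## I. Introduction

Light that scatters from a movable object leaves momentum behind, and so becomes correlated with the object's motion. The exchange is mediated by charges inside the object. The MOF model of Galley, Behunin and Hu [1] represents them by an internal degree of freedom (*idf*), carried along by the mechanical degree of freedom (*mdf*). Sinha, Lin and Hu [2] used it to compute mirror-field entanglement numerically, for one field mode and linearized dynamics. They found an enhancement at the *idf* resonance, but saw no stationary entanglement at high temperature in the absence of a continuum of modes.

For a mirror without internal structure the continuum is known to matter. Entanglement with an intracavity mode [3], or with a fixed filtered output mode [4], disappears on heating. Miao, Danilishin and Chen [5] showed that entanglement with the whole reflected field survives any white force noise. Direkci *et al.* extended this to colored force noise for a high-quality oscillator, and proved that sensing noise causes a disentangling transition independent of the optical power [6,7]. They treated a cavity of finite bandwidth numerically, at zero detuning [8]. Related work has addressed verification [9] and experiment [10].

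However, all of these results concern Gaussian states of a linearized system. Linearization needs the motion to be small compared with the wavelength, which fails precisely when the temperature is raised without limit. The nonlinear high-temperature analysis of Ferreira, Guerreiro and Vedral [11] concerns a closed single-mode cavity, without drive or dissipation. Moreover, the analytic continuum results [5–7] assume an instantaneous optical response, and so contain no resonance, detuning or optical damping.

We remove both restrictions. We prove that the driven, dissipative, nonlinear MOF model has no temperature threshold for entanglement (Result 1). For the linearized model we then determine the amount of entanglement at any detuning and loss (Results 2 and 3), and give a closed formula for arbitrary lossless internal structure (Result 4).

The model is specified below and its classical response is given in Sec. II. Sec. III treats the quantum dynamics, Sec. IV the entanglement, and Sec. V the scope of the results. The longer derivations are in the appendices.

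### The Mirror-Oscillator-Field (MOF) Model

The *mdf* has mass $M$, position $Z$ and momentum $P$. The *idf* has amplitude $q$, mass $m$ and frequency $\Omega$. It couples to a scalar field in 1+1 dimensions through the Lagrangian $\lambda\dot q\,\Phi(Z,t)$ [2]. We set $\hbar=1$.

The drive has frequency $\omega_d$, wave number $k$ and detuning $\Delta=\omega_d-\Omega$. Its right- and left-moving components carry photon fluxes $|\alpha_R|^2$ and $|\alpha_L|^2$, not both zero. We take the motion to be nonrelativistic and the resonance to be narrow, and make the rotating-wave and Markov approximations for the *idf*-field coupling [12]. With $b$ the annihilation operator of the *idf*, the model in the frame of the drive is

$$
H=H_M-\Delta\, b^\dagger b+i\sqrt{\kappa_r}\,\big[h(Z)^\dagger b-h(Z)b^\dagger\big],\qquad h(Z)=\alpha_Re^{ikZ}+\alpha_Le^{-ikZ},\tag{1}
$$

$$
L_R=\sqrt{\kappa_r}\,e^{-ikZ}b,\qquad L_L=\sqrt{\kappa_r}\,e^{ikZ}b,\qquad L_a=\sqrt{2\kappa_a}\,b .\tag{2}
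$$

The operators $L_R$ and $L_L$ describe emission to the right and left, and $L_a$ describes absorption. We write $\kappa=\kappa_r+\kappa_a$. Each $L_j$ couples to a vacuum input with $[a_j(s),a_j^\dagger(s')]=\delta(s-s')$. A system operator $O$ and the output fields obey [12]

$$
\dot O=i[H,O]+\sum_j\Big\{\big(a_j^\dagger+\tfrac12L_j^\dagger\big)[O,L_j]-[O,L_j^\dagger]\big(a_j+\tfrac12L_j\big)\Big\},\qquad a_j^{\rm out}=a_j+L_j .\tag{3}
$$

For now the mechanical potential and environment are arbitrary. The environment may be included in $H_M$ or represented by further channels that do not act on $b$. We assume only that the total evolution is unitary and strongly continuous.

A fraction $\eta\in(0,1]$ of the light leaving in each direction is collected. By *the field* at time $t$ we mean all the light collected during $[0,t]$. Tracing out the *idf*, the environment and the lost light leaves the mirror-field state $\rho_{MF}$.

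## II. Classical Optomechanical Properties

For a mirror at rest at the origin, Eq. (3) gives the mean *idf* amplitude and the reflection coefficient

$$
\beta=-\frac{\sqrt{\kappa_r}\,(\alpha_R+\alpha_L)}{\kappa-i\Delta},\qquad R=-\frac{\kappa_r}{\kappa-i\Delta}.\tag{4}
$$

Ref. [2] finds $R=-i\Omega_P\omega_d/(i\Omega_P\omega_d+\omega_d^2-\Omega^2)$, with $\Omega_P=\lambda^2/(2m\epsilon_0c)$. Near resonance this agrees with Eq. (4) for $\kappa_a=0$ and $\kappa_r=\Omega_P/2$, which fixes our rate in terms of the microscopic parameters.

The mean radiation pressure displaces the trap minimum. When we linearize, we take the displaced equilibrium to be $Z=0$.

## III. Quantum Dynamics of the Coupled Mirror-Oscillator-Field (MOF) System

### A. Nonlinear dynamics

Let the mirror, the *idf* and the environment start in any state with $\langle b^\dagger b\rangle<\infty$, uncorrelated with the incoming light. This state may be a stationary one. Purify it, and let $\psi$ be the Heisenberg state vector of the whole system, so that $a_j(s)\psi=0$.

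Apply Eq. (3) for $b$ to $\psi$. The noise terms vanish, leaving

$$
\frac{d}{ds}\,b(s)\psi=-(\kappa-i\Delta)\,b(s)\psi-\sqrt{\kappa_r}\,h(Z(s))\,\psi .\tag{5}
$$

The last term is norm continuous because $h$ is bounded. Hence $b(s)\psi$ is continuously differentiable.

Let $F_j[f]$ be the annihilation operator of the collected light in channel $j$, smeared with a function $f$ supported in $[0,t]$. It commutes with the mirror operators at time $t$. Loss only mixes in vacuum, so

$$
F_j[f]\,\psi=\sqrt\eta\int_0^t ds\,f(s)\,L_j(s)\psi .\tag{6}
$$

Acting on the state, field operators therefore reproduce system operators with no added noise. Neither Eq. (5) nor Eq. (6) contains the temperature explicitly.

### B. Linearized dynamics

For the quantitative results we take a harmonic trap of frequency $\mho$, with damping rate $\gamma$ and momentum diffusion $D=2M\gamma k_BT$. We use the completely positive form of the Brownian bath of Ref. [2]. It adds $\gamma(ZP+PZ)/4$ to $H$ and introduces the channel [13]

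$$
L_m=\sqrt D\,Z+\frac{i\gamma}{2\sqrt D}\,P .
$$

The even and odd combinations of $L_R$ and $L_L$ are $\sqrt{2\kappa_r}\,b\cos kZ$ and $\sqrt{2\kappa_r}\,b\sin kZ$. Replace $b$ by $\beta+b$, expand the generator to second order in the fluctuations, and absorb constant phases. The optical part becomes

$$
H_2=\frac{P^2}{2M}+\frac12M\mho'^2Z^2-\Delta\, b^\dagger b+gZ(b+b^\dagger),\qquad L_e=\sqrt{2\kappa_r}\,b,\qquad L_o=\sqrt\Gamma\,Z,\tag{7}
$$

with $M\mho'^2=M\mho^2-2k^2\Delta|\beta|^2$ and

$$
g=\sqrt{\kappa_r}\,k\,|\alpha_R-\alpha_L|,\qquad \Gamma=2k^2|R|^2|\alpha_R+\alpha_L|^2 .\tag{8}
$$

The odd channel records the position directly. The even channel records it through the *idf*, which acts as a cavity. At a node of the drive $\Gamma=0$, and Eq. (7) is the standard model of linearized cavity optomechanics.

## IV. Mirror-Field Entanglement in the MOF Model

### A. Absence of a temperature threshold

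We first turn Eq. (6) into an entanglement test. The test belongs to the family of moment criteria for the partial transpose [14]. Deducing distillability from the ability to imitate an operator remotely is an idea used by Verch and Werner for the Reeh-Schlieder property [15].

Call a mirror unitary $U$ a *shift* if there are mutually orthogonal projectors $\Pi_n$, $n\in\mathbb Z$, with $\sum_n\Pi_n=1$ and $U\Pi_nU^\dagger=\Pi_{n+1}$. We need two examples.

- For $U=e^{2ikZ}$, let $\Pi_n$ project on momenta in $[2kn,2k(n+1))$.
- For $U=(Z-i)/(Z+i)$, in any unit of length, let $\Pi_n$ project on the wave function $\pi^{-1/2}(z-i)^n(z+i)^{-n-1}$. These functions form an orthonormal basis.

**Lemma.** *Let $U$ be a shift and $\varphi\ne0$ a vector. Suppose there are two sequences of field operators $F_1,F_2$, each a linear combination of the identity and annihilation operators, with $F_1\psi\to\varphi$ and $F_2\psi\to U\varphi$. Then $\rho_{MF}$ has a non-positive partial transpose and is one-copy distillable.*

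*Proof.* The numbers $p_n=\|\Pi_n\varphi\|^2$ are summable and not all zero. Let $n$ be the largest index at which they reach their maximum. Then $p_{n+1}+p_{n-1}-2p_n<0$.

Put $X_1=\Pi_{n+1}$ and $X_2=-U\Pi_n$, and define

$$
Q=\sum_{i,j=1}^2\big\langle X_jF_i\psi\,\big|\,X_iF_j\psi\big\rangle .
$$

The two diagonal terms tend to $p_{n+1}$ and $\|\Pi_nU\varphi\|^2=p_{n-1}$. Since $\Pi_{n+1}U=U\Pi_n$, each off-diagonal term tends to $-p_n$. Hence $Q<0$ far enough along the sequences.

The inequality survives when $X_i$ and $F_i$ are truncated to large enough finite rank. Let $X_i^*$ be the complex conjugate of $X_i$ in the basis used to transpose the mirror, and set $W=\sum_iX_i^*\otimes F_i$. Then

$$
\mathrm{Tr}\big(W\rho_{MF}^{PT}W^\dagger\big)=\sum_{i,j}\big\langle X_j^\dagger X_i\otimes F_i^\dagger F_j\big\rangle=Q<0 .
$$

Evaluate the trace in a product basis. For some basis vector $|e\rangle$, the vector $W^\dagger|e\rangle$ has a negative expectation value in $\rho_{MF}^{PT}$. This vector has Schmidt rank at most two. Local projections therefore produce an entangled two-qubit state, which is distillable [16]. ∎

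**Result 1.** *In the nonlinear model (1)–(3), $\rho_{MF}$ has a non-positive partial transpose and is one-copy distillable at every $t>0$. This holds for every initial state of Sec. III A, every mechanical potential and environment, every $\Delta$ and $\kappa_a$, every nonzero drive and every $\eta>0$.*

*Proof.* Suppose first that $b(t)\psi\neq0$. Let $f$ equal $1/(\epsilon\sqrt{\eta\kappa_r})$ on $[t-\epsilon,t]$ and vanish elsewhere. By Eq. (6) and continuity, as $\epsilon\to0$,

$$
F_R[f]\psi\to\varphi\equiv e^{-ikZ(t)}b(t)\psi,\qquad F_L[f]\psi\to e^{2ikZ(t)}\varphi .\tag{9}
$$

The Lemma applies with $U=e^{2ikZ}$.

If $b(t)\psi=0$, Eq. (5) gives $b(s)\psi=(t-s)[\chi+o(1)]$ as $s\uparrow t$, with $\chi=\sqrt{\kappa_r}\,h(Z(t))\psi$. The zeros of $h$ are isolated and $Z$ has no eigenvectors, so $\chi\ne0$. Multiplying $f$ by $2/\epsilon$ gives Eq. (9) with $\varphi=e^{-ikZ(t)}\chi$. ∎

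Physically, a photon's direction is tied to the recoil it leaves behind, as in spontaneous emission [17]. For the most recent photon the environment has had no time to disturb this relation. Hiding the entanglement would take a momentum distribution with no maximum, which cannot be normalized.

The Lemma gives three further statements. Each uses the second shift.

*(a) Nonlinear cavity optomechanics.* Replace the coupling by $-GZb^\dagger b$ with $G\neq0$. Let $b$ be a cavity mode with a constant drive $\mathcal E\ne0$ and a collected output proportional to $b$. Assume that $\langle Z^2b^\dagger b\rangle$ is finite and continuous in time and that $b(t)\psi\ne0$. This holds in any steady state with finite moments. Equation (5) becomes

$$
\frac{d}{ds}\,b\psi=-(\kappa-i\Delta)\,b\psi+iGZb\psi+\mathcal E\psi .
$$

Because $Zb$ is closed and $\|Z(s)b(s)\psi\|$ is continuous, the vector $Z(s)b(s)\psi$ is weakly continuous and hence norm continuous. Both $b(t)\psi$ and its derivative are then limits of vectors of the form (6), the derivative through the difference of two adjacent windows. So $Zb\psi$ is a limit of the kind required, and the Lemma applies with $\varphi=(Z+i)b\psi$. The mirror is entangled with the cavity output at every temperature, detuning and nonzero efficiency.

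*(b) The linearized model.* If $\Gamma>0$, the odd channel reproduces $Z\psi$ directly. If $\Gamma=0$, then $g\neq0$, and the even channel reproduces it through $d(b\psi)/ds=-(\kappa-i\Delta)b\psi-igZ\psi$. In both cases the Lemma applies with $\varphi=(Z+i)\psi$.

*(c) Reflected light alone.* Take the linearized steady state with $\alpha_L=0$. Before phases are absorbed, the reflected channel reproduces $y(s)=(b+ik\beta Z)\psi$. Linearizing Eq. (5) gives

$$
\frac{d}{ds}\,b\psi=(\kappa-i\Delta)(y-2b\psi).
$$

This is a stable equation for $b\psi$, so the past of $y$ determines $b\psi$ and then $Z\psi$. The transmitted light is not needed.

### B. Exact logarithmic negativity

We now consider Gaussian states of the linearized model. Let $E_{MF}$ be the logarithmic negativity with natural logarithms. For $0<\nu<1$, put $\nu_\pm=(1\pm\nu)/2$ and define an inner product on operators of zero mean,

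$$
(X,Y)_\nu=\nu_+\langle Y^\dagger X\rangle+\nu_-\langle XY^\dagger\rangle .\tag{10}
$$

Let $\kappa_c=\eta\kappa_r$ and $\kappa_l=\kappa-\kappa_c$ be the collected and lost parts of the linewidth. In the variables $x=(Z,P,b,b^\dagger)$, define

$$
\hat A=\begin{pmatrix}0&1/M&0&0\\-M\mho'^2&-\gamma&-g&-g\\-ig&0&\kappa_c-\kappa_l+i\Delta&0\\ ig&0&0&\kappa_c-\kappa_l-i\Delta\end{pmatrix},
$$

$$
N=\begin{pmatrix}\gamma^2/4D&-i\nu\gamma/2\\ i\nu\gamma/2&D+(1-\eta)\Gamma\end{pmatrix}\oplus\mathrm{diag}(2\kappa_l\nu_-,\,2\kappa_l\nu_+),
$$

$$
C=\mathrm{diag}\Big(\frac{\eta\Gamma}{\nu_+\nu_-},\,0,\,\frac{2\kappa_c}{\nu_-},\,\frac{2\kappa_c}{\nu_+}\Big).
$$

**Result 2.** *Let $\Sigma(t)$ solve*

$$
\dot\Sigma=\hat A\Sigma+\Sigma\hat A^\dagger+N-\Sigma C\Sigma,\qquad \Sigma_{ab}(0)=(x_a,x_b)_\nu .\tag{11}
$$

*Then $E_{MF}(t)\le-\ln\nu$ if and only if*

$$
\Sigma_{ZZ}\Sigma_{PP}\ge|\Sigma_{ZP}+i\nu|^2 .\tag{12}
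$$

*Thus $e^{-E_{MF}}$ is the supremum of the $\nu$ that satisfy (12). If the dynamics is stable, the stationary value follows from the limit $t\to\infty$ of $\Sigma$.*

The proof is in Appendix A. No truncation of the field, adiabatic elimination of the *idf* or weak-coupling expansion is involved.

### C. High-temperature limit

**Result 3.** *Let $\gamma>0$ and let $T\to\infty$ with the other parameters fixed. Consider either the steady state of a stable system, or any fixed $t>0$ with an initial covariance matrix that is $O(T)$. If $\Gamma>0$, then*

$$
E_{MF}=\frac{2\eta\Gamma}{D}\,[1+o(1)]=\frac{2\eta\,k^2|\alpha_R+\alpha_L|^2}{M\gamma k_BT}\,\frac{\kappa_r^2}{\kappa^2+\Delta^2}\,[1+o(1)] .\tag{13}
$$

*If $\Gamma=0$, then*

$$
E_{MF}=\frac{\sqrt2\,\eta\kappa_r\,g^2M}{D^2}\,[1+o(1)]=\frac{\eta\kappa_r\,g^2}{2\sqrt2\,M(\gamma k_BT)^2}\,[1+o(1)] .\tag{14}
$$

The proof is in Appendix B. Equation (13) gives the resonant enhancement seen in Ref. [2] an exact continuum form: the negativity is proportional to the reflectance $|R|^2$. Equation (14) is also the law for an ordinary linearized cavity, at any detuning.

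The two powers have a simple origin. Only light emitted within about $1/w$ of the present contributes, where $w=\sqrt{D/M}$. Once $w\gg\kappa$, the *idf* is too slow to pass on this recent motion, and its signal is suppressed by $\kappa^2/w^2\propto1/T$.

### D. Closed formula for arbitrary internal structure

Let $E_{M|OF}$ be the negativity between the mirror and all the optical degrees of freedom together: the internal modes and all the light, whether collected or lost. It bounds $E_{MF}$ from above. When the internal modes are cavity modes, it is the entanglement with the entire electromagnetic field.

Allow any finite number of internal modes, with a quadratic Hamiltonian and linear coupling to vacuum channels. Require that the mirror enter these couplings only through $Z$. Take the high-quality limit $\gamma=0$ at fixed $D>0$, and assume that optical damping makes the dynamics stable. Let

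$$
\mathcal S(\omega)=\int dt\,e^{i\omega t}\langle Z(t)Z(0)\rangle_{D=0}
$$

be the position spectrum due to the light alone. For Eq. (7),

$$
\mathcal S(\omega)=\frac{\Gamma+2\kappa g^2/[\kappa^2+(\Delta+\omega)^2]}{\Big|M(\mho'^2-\omega^2)+\dfrac{g^2}{\omega+\Delta+i\kappa}-\dfrac{g^2}{\omega-\Delta+i\kappa}\Big|^2}.
$$

**Result 4.** *For $n=0,1,2$, define*

$$
I_n(\nu)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\omega^n\ln\Big[1+\frac{D\,\mathcal S(\omega)}{\nu_+}+\frac{D\,\mathcal S(-\omega)}{\nu_-}\Big].\tag{15}
$$

*In the steady state, $e^{-E_{M|OF}}$ is the supremum of the $\nu\in(0,1)$ for which*

$$
\nu\Big[I_1+\sqrt{I_0I_2+I_0^4/12}\,\Big]\le\frac DM .\tag{16}
$$

The proof is in Appendix C. The internal structure enters only through three integrals of one scalar spectrum.

## V. Discussion

Keeping the continuum changes the conclusion suggested by the single-mode MOF model. The main features are the following.

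- *No thermal threshold.* Distillable entanglement follows from the recoil relation (9). It does not depend on linearization, a harmonic trap or a particular bath. Within these models, the temperature cutoffs found for individual optical modes [3,4] reflect the choice of mode.
- *Role of the internal resonance.* The *idf* sets the prefactor of the high-temperature law through $|R|^2$. It changes the exponent when it is the only route from the motion to the light.
- *Exact solvability.* In the Gaussian regime, a problem with infinitely many modes reduces to Eq. (11), and in the setting of Sec. IV D to Eq. (16).

The results have definite limits. They concern the Markovian model (1)–(3) with coherent incoming light and no sensing noise. Sensing noise is known to produce a disentangling transition [6,7].

The proof of Result 1 uses short time windows. In a real system these must still be long compared with the optical period, so sufficiently high temperatures lie outside the model. Result 1 also gives no lower bound on the amount of entanglement in the nonlinear regime.

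Results 2–4 are exact statements about the linearized model. Applying Result 3 to a physical mirror requires $w$ to exceed the other dynamical rates while $k^2\langle Z^2\rangle\ll1$. At any given temperature, the latter condition holds for a sufficiently heavy mirror.

## Appendix A: Logarithmic Negativity

We define $E_{MF}$ as the supremum of the logarithmic negativity [18] over finite sets of wave-packet modes of the field. For one such set, let $V$ be the symmetrized covariance matrix of the mirror and field quadratures, and write their commutators as $iK$. The mirror block of $K$ is $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

For one mode against many, at most one symplectic eigenvalue of the partial transpose lies below the vacuum value [19]. Partial transposition is equivalent to reversing the sign of $J$ in $K$. By Williamson's theorem, the negativity is therefore at most $-\ln\nu$ exactly when

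$$
\big(V-\tfrac{i\nu}2K\big)+\big(i\nu J\oplus0\big)\ge0 .\tag{A1}
$$

Following Ref. [5], we take the Schur complement of the field block. The matrix $V-i\nu K/2$ is positive definite for $\nu<1$, and it is the Gram matrix of the inner product (10). Its Schur complement is thus the Gram matrix of the errors left by projecting $Z$ and $P$ onto the field operators.

As the set of modes grows, this matrix decreases to the error matrix $\Sigma_M$ for the whole field. So $E_{MF}\le-\ln\nu$ if and only if $\Sigma_M+i\nu J\ge0$. This $2\times2$ matrix has nonnegative trace, so the condition is that its determinant be nonnegative, which is (12).

It remains to compute the projection. Split each optical channel into a collected and a lost part. Use real system quadratures $x$, with $K$ now their commutator matrix. Write the Hamiltonian as $\frac12x^TGx$ and the channels as $L_j=\ell_j^Tx$. With $s_j=-iK\bar\ell_j$, Eq. (3) reads

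$$
\dot x=Ax+\sum_j(s_ja_j+\bar s_ja_j^\dagger),\qquad A=KG+\sum_j\mathrm{Re}(s_j\ell_j^T).
$$

The available variables are $\ell_j^Tx+a_j$ and $\ell_j^\dagger x+a_j^\dagger$ for the collected channels. In the inner product (10), $a_j$ and $a_j^\dagger$ are mutually orthogonal white noises of intensities $\nu_-$ and $\nu_+$. They are also orthogonal to $x(0)$.

Orthogonal projection depends only on inner products. The Kalman-Bucy equation for correlated process and measurement noise [20] therefore applies:

$$
\begin{aligned}
\dot\Sigma={}&A\Sigma+\Sigma A^T+\sum_{\rm all}\big(\nu_-s_js_j^\dagger+\nu_+\bar s_js_j^T\big)\\
&-\sum_{\rm coll}\Big[\frac{(\Sigma\bar\ell_j+\nu_-s_j)(\Sigma\bar\ell_j+\nu_-s_j)^\dagger}{\nu_-}+\frac{(\Sigma\ell_j+\nu_+\bar s_j)(\Sigma\ell_j+\nu_+\bar s_j)^\dagger}{\nu_+}\Big].
\end{aligned}
$$

Expanding the products gives Eq. (11), with

$$
\hat A=A-2\sum_{\rm coll}\mathrm{Re}(s_j\ell_j^T),\quad N=\sum_{\rm lost}\big(\nu_-s_js_j^\dagger+\nu_+\bar s_js_j^T\big),\quad C=\sum_{\rm coll}\Big(\frac{\bar\ell_j\ell_j^T}{\nu_-}+\frac{\ell_j\ell_j^\dagger}{\nu_+}\Big).\tag{A2}
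$$

In the MOF model the collected channels are $\sqrt{2\kappa_c}\,b$ and $\sqrt{\eta\Gamma}\,Z$. The lost ones are $\sqrt{2\kappa_l}\,b$, $\sqrt{(1-\eta)\Gamma}\,Z$ and $L_m$. Substituting these, and changing to the variables $(Z,P,b,b^\dagger)$, gives the matrices of Sec. IV B.

For a stationary initial state, increasing $t$ only enlarges the set of available modes. Then $\Sigma(t)$ decreases to its stationary limit. ∎

## Appendix B: High-Temperature Limit

We use two standard facts about Riccati equations with positive semidefinite constant term, quadratic coefficient and initial value [20,21]. First, the solution increases with the initial value and with the constant term. Second, for a controllable and observable system, every such solution converges to the unique positive definite stationary one.

**Scaling.** Introduce

$$
w=\sqrt{D/M},\qquad \tau=wt,\qquad z=\sqrt{Mw}\,Z,\qquad \varpi=P/\sqrt{Mw}.
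$$

In these variables $dz/d\tau=\varpi$, the matrix $N$ on the mirror tends to $\mathrm{diag}(0,1)$, and the trap and friction terms tend to zero. The mirror-*idf* coupling becomes $\varepsilon=g/(w\sqrt{Mw})=O(w^{-3/2})$. Fix $\xi>0$.

*Case (i): $\Gamma>0$.* Choose $\nu_-=\xi\eta\Gamma/D$, so that $C_{zz}\to1/\xi$, and put $b=\sqrt{\nu_-}\,u$. The couplings involving $u$ are $\varepsilon/\sqrt{\nu_-}=O(w^{-1/2})$ and $\varepsilon\sqrt{\nu_-}$. All other coefficients involving $u$ or $b^\dagger$ are $O(1/w)$. In the limit only the chain $(z,\varpi)$ evolves. We call $b$ and $b^\dagger$ spectators.

*Case (ii): $\Gamma=0$.* Choose $\nu_-=2\xi\kappa_cg^2M/D^2$ and put $b=-i\varepsilon u$. The drift of $u$ tends to $z$, while $C_{uu}=1/\xi$ and $N_{uu}=O(w^{-2})$. The force from $u$ on $\varpi$ is $O(\varepsilon^2)$. In the limit the chain $(u,z,\varpi)$ evolves, and $b^\dagger$ is the only spectator.

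In each case the limit is a chain of integrators. Its last member is driven by unit white noise and its first is observed in white noise of intensity $\xi$. It is controllable and observable. Substitution verifies the positive stationary solutions

$$
\Sigma_*^{(i)}=\begin{pmatrix}\sqrt2\,\xi^{3/4}&\xi^{1/2}\\ \xi^{1/2}&\sqrt2\,\xi^{1/4}\end{pmatrix},\qquad
\Sigma_*^{(ii)}=\begin{pmatrix}2\theta^5&2\theta^4&\theta^3\\2\theta^4&3\theta^3&2\theta^2\\ \theta^3&2\theta^2&2\theta\end{pmatrix},\quad\theta=\xi^{1/6}.
$$

We now show that the chain block of $\Sigma$ tends to $\Sigma_*$. Consider the final interval of fixed scaled length $\tau_0$.

**Lower bound.** Replace $\Sigma$ by zero at the start of the interval. This can only decrease the solution. By continuous dependence on the coefficients, its chain block converges as $w\to\infty$ to the solution for the limiting chain started from zero. That solution tends to $\Sigma_*$ as $\tau_0\to\infty$.

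**Upper bound.** The inverse $\Lambda=\Sigma^{-1}$ obeys

$$
\dot\Lambda=-\hat A^\dagger\Lambda-\Lambda\hat A+C-\Lambda N\Lambda .\tag{B1}
$$

For this bound, rescale the spectators instead by dividing the original variables by $w$. Their unconditioned variances were $O(T)=O(w^2)$ and are now bounded. A positive block matrix is at most twice its block diagonal part. Hence $\Lambda\ge0\oplus c\mathbb 1$ at the start of the interval, where $c>0$ is independent of $w$ and the zero block is the chain.

Replace the initial value by $0\oplus c\mathbb 1$ and set the spectator entries of $C$ to zero. Both changes decrease $\Lambda$. The remaining spectator coefficients tend to zero, the largest being $\varepsilon w=O(w^{-1/2})$. The modified solution therefore converges to $\Lambda_0(\tau_0)\oplus c\mathbb 1$, where $\Lambda_0$ solves (B1) for the limiting chain from zero.

Observability gives $\Lambda_0(\tau_0)>0$. Its inverse solves the chain's Riccati equation, so it tends to $\Sigma_*$ as $\tau_0\to\infty$. The two bounds agree.

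**Conclusion.** The scaling of $Z$ and $P$ preserves (12), and $\nu\to1$. The difference of the two sides of (12) thus tends to $\xi-1$ in case (i) and to $2\xi^{2/3}-1$ in case (ii). For large $T$, the inequality holds if $\xi>\xi_*$ and fails if $\xi<\xi_*$, with $\xi_*=1$ and $\xi_*=2^{-3/2}$ respectively. Since $-\ln\nu=2\nu_-[1+o(1)]$, Eqs. (13) and (14) follow. ∎

## Appendix C: Derivation of the Closed Formula

Use the notation of Appendix A, with all optical channels counted as collected. The only lost channel is $\sqrt D\,Z$, so $N=De_Pe_P^T$, where $e_P$ and $e_Z$ denote coordinate vectors.

We have $A=K(G+B)$ and $\hat A=K(G-B)$, where $B=\sum_j\mathrm{Im}(\bar\ell_j\ell_j^T)$ is antisymmetric. It follows that $K\hat A^TK^T=-A$. By Eq. (B1), the matrix $S=\nu_+\nu_-K\Lambda K^T$ obeys

$$
\dot S=AS+SA^T+N'-\frac{Se_Ze_Z^TS}{\sigma},\qquad N'=\sum_{\rm coll}\big(\nu_+s_js_j^\dagger+\nu_-\bar s_js_j^T\big),\qquad\sigma=\frac{\nu_+\nu_-}D .\tag{C1}
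$$

This is a filtering problem with a single observed variable, $Z$. Since $A$ is stable, $S$ converges to the stationary solution for which $A-Se_Ze_Z^T/\sigma$ is stable [20]. From here on $S$ denotes that solution.

**The criterion.** Projecting also onto the internal modes replaces $\Sigma_M$ by the inverse of the mirror block $\Lambda_M=J^TS_MJ/(\nu_+\nu_-)$. The condition becomes $\det(1+i\nu\Lambda_MJ)\ge0$. With $\zeta=\nu_+\nu_-/\nu>0$, this reads $\zeta^2-2\zeta\,\mathrm{Im}S_{PZ}-\det S_M\ge0$, or

$$
\zeta\ge\mathrm{Im}S_{PZ}+\sqrt{S_{ZZ}S_{PP}-(\mathrm{Re}S_{PZ})^2}.\tag{C2}
$$

**Spectral factor.** Define

$$
\Psi(s)=1+\frac{e_Z^T(s-A)^{-1}Se_Z}{\sigma}=\frac{\det(s-A+Se_Ze_Z^T/\sigma)}{\det(s-A)} .
$$

It has no zeros or poles for $\mathrm{Re}\,s\ge0$. Multiply the stationary form of (C1) on the left by $e_Z^T(i\omega-A)^{-1}$ and on the right by the adjoint of this row. Since $\mathcal S(\omega)=\sum_j|e_Z^T(-i\omega-A)^{-1}s_j|^2$, we obtain

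$$
|\Psi(i\omega)|^2=1+\frac{D\,\mathcal S(\omega)}{\nu_+}+\frac{D\,\mathcal S(-\omega)}{\nu_-}.
$$

The mirror couples only through $Z$, so $e_Z^Ts_j=0$ and $e_Z^TA=e_P^T/M$. In particular $\mathcal S=O(\omega^{-4})$, and the integrals (15) converge absolutely. The Schwarz integral formula and dominated convergence give, for real $s\to\infty$,

$$
\ln\Psi(s)=\int\frac{d\omega}{2\pi}\,\frac{\ln|\Psi(i\omega)|^2}{s-i\omega}=\frac{I_0}s+\frac{iI_1}{s^2}-\frac{I_2}{s^3}+o(s^{-3}).
$$

Reading off coefficients from such an expansion is the trace-formula method of scattering theory [22]. Exponentiating and comparing with the definition of $\Psi$, we find

$$
S_{ZZ}=\sigma I_0,\qquad S_{PZ}=M\sigma\big(\tfrac12I_0^2+iI_1\big),\qquad (AS)_{PZ}=M\sigma\big(\tfrac16I_0^3+iI_0I_1-I_2\big).
$$

The $(P,Z)$ entry of (C1) is $(AS)_{PZ}+S_{PP}/M=S_{PZ}S_{ZZ}/\sigma$. Hence

$$
S_{PP}=M^2\sigma\big(I_2+\tfrac13I_0^3\big).
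$$

Substituting these entries in (C2) gives (16). ∎

## Appendix D: Comparison of the MOF Model with Boundary Conditions

A perfect mirror described by a boundary condition, driven from one side, has the single channel $L=\alpha e^{2ikZ}$. Its linearization is Eq. (7) with $g=0$ and $\Gamma=4k^2|\alpha|^2$. A lossless resonant MOF mirror under the same drive has $\Gamma=2k^2|\alpha|^2$, and the other half of its low-frequency force noise passes through the *idf*. By Eq. (13), the boundary condition overestimates the high-temperature negativity by a factor of two.

For $g=0$, which in the MOF model means an antinode of the drive, Eq. (11) has an elementary solution. Take $\gamma=0$ at fixed $D$, with the mirror and *idf* initially uncorrelated. The mirror block converges to the positive solution of

$$
\frac{2\Sigma_{ZP}}M=C_{ZZ}\Sigma_{ZZ}^2,\qquad \frac{\Sigma_{PP}}M=\Sigma_{ZZ}\big(M\mho'^2+C_{ZZ}\Sigma_{ZP}\big),\qquad N_{PP}=2M\mho'^2\Sigma_{ZP}+C_{ZZ}\Sigma_{ZP}^2,
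$$

with $\Sigma_{ZP}$ real. These equations imply $\det\Sigma_M=N_{PP}/C_{ZZ}$, and (12) gives

$$
\lim_{t\to\infty}E_{MF}=\frac12\ln\Big[1+\frac{4\eta\Gamma}{D+(1-\eta)\Gamma}\Big].\tag{D1}
$$

For $\eta=1$ this has the functional form found in Ref. [5], which quotes a different numerical coefficient in its own normalization.

Equation (D1) provides two checks. For large $D$ it reduces to Eq. (13). Also, inserting the free-mass spectrum $\mathcal S=\Gamma/(M^2\omega^4)$ formally in Eq. (15) gives $I_1=0$ and $I_0I_2+I_0^4/12=D\Gamma/(M^2\nu_+\nu_-)$. Equation (16) then reproduces (D1) with $\eta=1$.
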